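\documentclass[preprint]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\CEP}{\textsc{Continuous Escape Problem}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{open}[thm]{Open Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{frontmatter}

\title{The Continuous Escape Problem: On the Undecidability of Leaving a
Semialgebraic Set for Linear Ordinary Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The escape problem asks whether every solution of a linear differential
equation leaves a given semialgebraic set. It is known to be decidable for
convex polyhedra. We show that it is undecidable in general, already for one
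fixed $6\times 6$ integer matrix, and that it is $\Pi^0_2$-complete for closed
sets. The dimension is optimal: we prove decidability in dimension at most
five, and in all dimensions when the matrix is diagonalisable or the set is
convex or compact. We also show that the problem is undecidable for finite
unions of polyhedra. The main proofs turn on how nearly oscillations of
independent frequencies can be in phase at the same time.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The termination problem for the loop
$$
\textbf{while } x\in S \textbf{ do } x := Ax
$$
asks whether the loop stops for every initial vector $x\in\R^n$. Here $A$ is a
rational matrix and $S$ is a semialgebraic set. The question is also called
the \emph{escape problem}, since it asks whether every orbit of $A$ leaves $S$.

For convex polyhedra it was shown to be decidable by A.~Tiwari \cite{Ti04};
see \cite{Br06,HOW19} for rational and integer initial vectors. Decidability
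is also known when $S$ is compact \cite{NOW20}, where the exact complexity has
been determined \cite{DLNOW21}, and when the eigenvalues of $A$ are real
\cite{FHG20}. B.~Xia and Z.~Zhang \cite{XZ10} treated polynomial conditions
under a nondegeneracy assumption, and in the preprint version of their paper
they conjectured that the general problem is undecidable.

This paper is about the same question in continuous time: does every solution
of $\frac{dx(t)}{dt}=Ax(t)$ leave $S$? It is the basic liveness question for
one mode of a hybrid system. J.~Ouaknine, J.~Sousa-Pinto and J.~Worrell
\cite{OSW17} proved it decidable for convex polyhedra, and escape times from
compact polyhedra are bounded in \cite{DLOW20}. To our knowledge the general
case has remained open, and no undecidability result was known in either
discrete or continuous time. We settle the continuous case. Let
\begin{equation}\label{A0}
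A_0=\begin{pmatrix}0&1\\0&0\end{pmatrix}\oplus
\begin{pmatrix}0&-1\\1&0\end{pmatrix}\oplus
\begin{pmatrix}0&-6\\1&0\end{pmatrix},
\end{equation}
which describes a clock and two harmonic oscillators.

\begin{thm}\label{mainThm}
It is undecidable whether every solution of $\frac{dx(t)}{dt}=A_0x(t)$ leaves
a given semialgebraic set $S\subseteq\R^6$. For rational matrices of size at
most five the corresponding problem is decidable.
\end{thm}

We also obtain decidability in all dimensions for diagonalisable matrices, for
convex sets and for compact sets. On the other hand, the problem is
undecidable for closed sets, for bounded open sets and for finite unions of
polyhedra. Thus convexity cannot be dropped from the theorem of \cite{OSW17}.

Our starting point is an idea of P.~Bell, J.-C.~Delvenne, R.~Jungers and
V.~Blondel \cite{BDJB}, who studied whether \emph{one given} solution meets a
hyperplane. They view the oscillating part of the solution as a dense line on
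a torus, and ask how nearly two independent frequencies can be in phase at
time $t$. Eliminating $t$ gives a linear form, which Baker's theorem bounds
below by a power of $t$. Exponentially small terms therefore cannot interfere.

In the escape problem the initial phases are arbitrary real numbers, and this
idea works in two directions. If $A$ is diagonalisable, almost every phase
still keeps the line clear of exponentially small obstacles, and we get an
algorithm. If $A$ contains a clock, then $S$ can measure the phase mismatch
against powers of $t$. For the frequencies $1$ and $\sqrt6$, time multiplied by
mismatch is essentially a binary quadratic form, whose integer values omit
$1,\dots,7$. We use this gap to \emph{force} an infinite sequence of very close
coincidences, at times of order $(5+2\sqrt6)^{j_i}$. The size of the mismatch
at one coincidence determines the time of the next, so $S$ can require the
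exponents $j_i$ to follow a program.

Several ingredients come from elsewhere. Multiplying a phase mismatch by time
in order to detect good approximations is the method of the Diophantine
hardness results for single trajectories in \cite{COW23}. Expansions along
best approximations give undecidability for first-order theories in
\cite{HT14}, where arbitrary quantifiers are available. Lemma~\ref{gapLem} is
an isolation statement of the kind found in the theory of inhomogeneous minima
\cite{BSD52}. The splitting into a rotation and a scaling, and the limit sets
of Section~\ref{probSec}, are continuous versions of those used by T.~Karimov
\cite{Ka25}.

\section{Preliminaries}

We write $\Re(z)$ and $\Im(z)$ for the real and imaginary parts of $z\in\C$.
The torus $\T^d=(\R/2\pi\Z)^d$ is regarded as an algebraic subset of $\R^{2d}$
by means of cosines and sines. The empty set has dimension $-1$ and is at
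infinite distance from every point.

A \emph{semialgebraic} set is given by a Boolean combination of polynomial
inequalities, with rational coefficients when it is part of an input. If the
inequalities are linear, the set is \emph{semilinear}; it is then a finite
union of polyhedra, not necessarily closed. By Tarski's theorem, quantifiers
over the reals can be eliminated effectively \cite{BPR06}. In particular, in a
semialgebraic family of sets, a bound on the dimension is an effectively
semialgebraic condition on the parameters. A bounded semialgebraic set of
dimension at most $k$ can be covered by $O(\delta^{-k})$ balls of radius
$\delta\le1$ \cite{YC04}.

\begin{thm}\label{KronThm} (\textsc{Kronecker}, see \cite{Ca57})
If the coordinates of $\omega\in\R^d$ are linearly independent over $\Q$, then
$\{\omega t \mid t\ge t_0\}$ is dense in $\T^d$ for every $t_0$.
\end{thm}

The next theorem is needed only for the decidable cases.

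\begin{thm}\label{ominThm} (\cite{DMM94,Mi94})
The real field with the exponential and the restricted analytic functions is
o-minimal. The real field with the power functions $R\mapsto R^\mu$,
$\mu\in\R$, is o-minimal and polynomially bounded. In particular, a function
definable in the latter structure that tends to zero as $R\to\infty$ is
$O(R^{-\epsilon})$ for some $\epsilon>0$.
\end{thm}

We use the standard consequences of o-minimality \cite{vdD98}: definable
choice, and the fact that a definable function on a nonempty open set is
continuous on some ball, and in one variable is continuous for all large
arguments.

A \textsc{Fractran} program \cite{Co87} is a finite list of positive rationals.
It defines a partial map $F$ on the positive integers by $F(j)=fj$, where $f$
is the first entry for which $fj$ is an integer. The program \emph{halts} on
$j$ if some iterate $F^i(j)$ is undefined.

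\begin{thm}\label{fracThm} (\textsc{Endrullis, Grabmayer, Hendriks}
\cite[Theorem 2.2]{EGH09})
Deciding whether a given \textsc{Fractran} program halts on every positive
integer is $\Pi^0_2$-complete.
\end{thm}

\section{The Escape Problem in Continuous Time}\label{probSec}

An instance of \CEP{} is a matrix $A\in\Q^{n\times n}$ and a semialgebraic set
$S\subseteq\R^n$. A point $x$ is \emph{trapped} if $e^{tA}x\in S$ for all
$t\ge0$, and \emph{eventually trapped} if this holds for all large $t$. The
question is whether no point is trapped.

Since the initial point is free, a trapped point exists if and only if an
eventually trapped point exists. Thus $S$ has no way to impose a condition at
one particular moment. This is the main obstacle to encoding a computation.

\subsection{Equivalent Formulations}

We first show that linear inequalities are as expressive as polynomial ones,
if the dimension may grow.

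\begin{thm}\label{linThm}
From an instance $(A,S)$ of \CEP{} one can compute an instance with the same
answer in which the set is semilinear.
\end{thm}

\begin{proof}
Let $D\ge1$ bound the degrees in the description of $S$, and let
$y=(y_m)\in\R^N$ be indexed by the monomials $m$ in $x_1,\dots,x_n$ of degree
at most $D$. Thus $y_1$ corresponds to the constant monomial. The vector of
monomials of a solution $x(t)$ satisfies an equation $y'=By$ with $B$
rational, in which $y_1'=0$ and the block of degree one is $A$. The condition
$x\in S$ becomes $y\in P$ with $P$ semilinear.

For a positive integer $\nu$, fixed below, consider the system $y'=By$,
$v'=(B+i\nu I)v$ on $\R^N\times\C^N$ and the semilinear set defined by:
\begin{itemize}
\item[(a)] $y_1=1$ and $y\in P$;
\item[(b)] if $\Im(v_1)=0$ then $v=y$ or $v=-y$;
\item[(c)] if $\Re(v_{x_l})=\Im(v_1)$ then $\Re(v_{mx_l})=\Im(v_m)$, for all
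$l$ and all $m$ of degree less than $D$.
\end{itemize}
If $x(t)$ stays in $S$, then its vector of monomials $y(t)$ and
$v(t)=e^{i\nu t}y(t)$ satisfy these conditions.

Conversely, let $(y(t),v(t))$ satisfy them for all $t\ge0$. The function $v_1$
is a multiple of $e^{i\nu t}$, so it is real at some time. At that time (b)
gives $v_1=\pm1$ and $v=v_1y$. Both $v$ and $v_1y$ solve the same equation,
so $v=e^{i\vartheta}y$ at all times, where $\vartheta=\nu t+\text{const}$.
Between any two consecutive poles of $\tan\vartheta$ there is a time with
$\tan\vartheta=y_{x_l}$. By (c), the function $f=y_{mx_l}y_1-y_my_{x_l}$
vanishes at that time.

Now $f$ is linear in $y\otimes y$. Hence it satisfies an equation
$f^{(k)}=\sum_{j<k}a_jf^{(j)}$, with $k=N^2$ and with computable coefficients
that depend only on $B$. Let $K=\sum|a_j|$ and choose $\nu$ so that
$h=k\pi/\nu<1/(K+1)$. Then $f$ has $k$ zeros in an interval of length $h$. By
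Rolle's theorem every $f^{(j)}$ with $j<k$ has a zero there, so on this
interval $\max|f^{(j)}|\le h\max|f^{(k)}|$. The equation gives
$\max|f^{(k)}|\le Kh\max|f^{(k)}|$. Thus $f$ vanishes on the interval, and
hence identically. It follows that $y(t)$ is the vector of monomials of a
solution of $x'=Ax$, which stays in $S$ by (a).
\end{proof}

Next we restate the problem on a torus. Let $\omega_1,\dots,\omega_d$ be a
basis of the additive group generated by the imaginary parts of the
eigenvalues of $A$. If all eigenvalues are real, take $d=1$ and $\omega_1=1$.
For $\theta\in\T^d$, let $\rho(\theta)$ act as $e^{ik\cdot\theta}$ on the
generalised eigenspace of each eigenvalue with imaginary part $k\cdot\omega$,
where $k\in\Z^d$. Then $\rho(\theta)$ is a real matrix commuting with $A$, and
$$
e^{tA}=\rho(\omega t)\,e^{tC},
$$
where $C$ has real eigenvalues and is diagonalisable if $A$ is. All these data
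are algebraic and can be computed from the Jordan form. Define the set of
\emph{bad phases} at time $t$, and its limit, by
\begin{align*}
B_t(x)&=\{\theta\in\T^d\mid \rho(\theta)e^{tC}x\notin S\},\\
B_\infty(x)&=\{\theta\in\T^d\mid \dist(\theta,B_t(x))\to0
\text{ as } t\to\infty\}.
\end{align*}
Then $\rho(\phi)x$ is eventually trapped if and only if
$\phi+\omega t\notin B_t(x)$ for all large $t$.

\begin{lem}\label{limLem}
The set $\{(x,\theta)\mid\theta\in B_\infty(x)\}$ is semialgebraic and
computable. For every $x$ and $\epsilon>0$, the set $B_t(x)$ lies within
distance $\epsilon$ of $B_\infty(x)$ for all large $t$. In particular, if
$B_\infty(x)$ is empty then $x$ is eventually trapped.
\end{lem}

\begin{proof}
By quantifier elimination, $\dist(\theta,B_t(x))<\epsilon$ is a Boolean
combination of sign conditions on polynomials in $(\theta,\epsilon,e^{tC}x)$.
Each of these has the form $\sum t^ke^{\mu t}f_{\mu,k}(\theta,\epsilon,x)$ with
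real algebraic $\mu$ and polynomials $f_{\mu,k}$. For large $t$ its sign is
that of the nonzero coefficient with lexicographically largest $(\mu,k)$, or
zero if there is none. So the condition is either eventually true or
eventually false, and which of the two holds is semialgebraic in
$(\theta,\epsilon,x)$. Quantifying over $\epsilon$ gives the first claim. It
also follows that every accumulation point of $B_t(x)$ as $t\to\infty$ lies in
$B_\infty(x)$, and the rest follows by compactness.
\end{proof}

\section{Decidable Cases}

The line $\omega t$ cannot get past a limit set of codimension at most one.

\begin{lem}\label{wallLem}
If $\dim B_\infty(x)\ge d-1$ then $x$ is not eventually trapped.
\end{lem}

\begin{proof}
The set $B_\infty(x)$ contains a smooth semialgebraic manifold $W$ of
dimension $d-1$, on which some nonzero trigonometric polynomial $g$ vanishes.
The vector $\omega$ is not everywhere tangent to $W$. Otherwise $g$ would
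vanish on a segment of direction $\omega$, hence on a whole line by
analyticity, and hence on $\T^d$ by Theorem~\ref{KronThm}.

Near a point where $\omega$ is transversal to $W$, take affine coordinates
$(s,y)\in I\times V$ in which $\omega=\partial/\partial s$. Here $I$ is a small
open interval and $V$ is an open ball in $\R^{d-1}$, small enough that
$W\cap(I\times V)$ projects onto $V$. Let $V_t$ be the projection to $V$ of
$B_t(x)\cap(I\times V)$. Then $\dist(y,V_t)\to0$ for every $y\in V$.

All these sets are definable in the first structure of Theorem~\ref{ominThm}.
So each $y\in V$ is either eventually inside $V_t$ or eventually outside it.
The points of the second kind contain no ball. Indeed, on a smaller ball the
time after which they stay outside would be bounded, contradicting
$\dist(y,V_t)\to0$. Hence the points of the first kind contain a ball.

For $y\in V_t$ choose definably $s(t,y)\in I$ with $(s(t,y),y)\in B_t(x)$.
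For $y$ of the first kind, $s(\cdot,y)$ is defined and continuous beyond some
time that depends definably on $y$. This time is bounded on some ball $V'$.
By Theorem~\ref{KronThm}, the line $\omega t$ runs through segments
$I\times\{y\}$ with $y\in V'$ at arbitrarily late times. During each such
passage its first coordinate goes from one end of $I$ to the other, so at some
moment it equals $s(t,y)$. At that moment $\omega t\in B_t(x)$.
\end{proof}

The converse is the argument of \cite{BDJB} that exponentially small terms do
not interfere. As we may choose the phase, the Borel--Cantelli lemma takes the
place of Baker's theorem.

\begin{lem}\label{missLem}
If $A$ is diagonalisable and $\dim B_\infty(x)\le d-2$, then $\rho(\phi)x$ is
eventually trapped for almost every $\phi\in\T^d$.
\end{lem}

\begin{proof}
By Lemma~\ref{limLem} we may assume that $B_\infty(x)$ is nonempty. Let
$\delta(t)$ be the supremum of the distances from points of $B_t(x)$ to
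$B_\infty(x)$, or $0$ if $B_t(x)$ is empty. Then $\delta(t)\to0$. The entries
of $e^{tC}$ are linear combinations of real powers of $R=e^t$, so
$\delta(t)=O(e^{-\epsilon t})$ for some $\epsilon>0$ by Theorem~\ref{ominThm}.

Put $\delta_k=e^{-\epsilon k}$. If $\phi+\omega t\in B_t(x)$ for some
$t\in[k,k+1]$, then $\phi$ is within $O(\delta_k)$ of
$B_\infty(x)-\omega[k,k+1]$. This set is covered by $O(\delta_k^{-(d-1)})$
balls of radius $\delta_k$. So these $\phi$ lie in a set of measure
$O(\delta_k)$, and $\sum_k\delta_k$ converges.
\end{proof}

\begin{thm}\label{decThm}
\CEP{} is decidable in each of the following cases:
\begin{itemize}
\item[(i)] $A$ is diagonalisable over $\C$;
\item[(ii)] the imaginary parts of the eigenvalues of $A$ span a space of
dimension at most one over $\Q$;
\item[(iii)] $S$ is convex;
\item[(iv)] $S$ is compact.
\end{itemize}
\end{thm}

\begin{proof}
In case (i), Lemmata~\ref{wallLem} and~\ref{missLem} show that a trapped point
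exists if and only if $\dim B_\infty(x)\le d-2$ for some $x$. In the other
cases we show that a trapped point exists if and only if
$B_\infty(x)=\emptyset$ for some $x$. By Lemma~\ref{limLem} both conditions
are decidable, and the second is always sufficient. So let $x$ be trapped.

In case (ii) we have $d=1$, and Lemma~\ref{wallLem} gives
$B_\infty(x)=\emptyset$.

In case (iii) we remove the nonreal eigenvalues, as is done for polyhedra in
\cite{Ti04,OSW17}. For a nonreal eigenvalue $\lambda$ let $h=\pi/|\Im(\lambda)|$
and $r=e^{h\Re(\lambda)}$. By convexity, the matrix $(rI+e^{hA})/(r+1)$ maps
trapped points to trapped points. It is nilpotent on the generalised
eigenspace of $\lambda$, because $e^{h\lambda}=-r$. Applying each of these
commuting matrices $n$ times gives a trapped point $y$ with
$\rho(\theta)y=y$ for all $\theta$. Thus $B_t(y)=\emptyset$ for $t\ge0$.

Case (iv) is the continuous counterpart of \cite{NOW20}. The trajectory is
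bounded, so $x=y+y'$ with $Cy=0$ and $e^{tA}y'\to0$. As $S$ is closed,
Theorem~\ref{KronThm} gives $\rho(\theta)y\in S$ for all $\theta$. Again
$B_t(y)=\emptyset$.
\end{proof}

\begin{cor}\label{fiveCor}
\CEP{} is decidable in dimension at most five.
\end{cor}

\begin{proof}
If case (ii) does not apply, then $A$ has four distinct nonreal eigenvalues
and at most one more eigenvalue, which is real. So case (i) applies.
\end{proof}

\section{Undecidability of the Escape Problem}

The matrix $A_0$ has two independent frequencies and one nontrivial Jordan
block, so it just falls outside Theorem~\ref{decThm}. We shall reduce the
problem of Theorem~\ref{fracThm} to its escape problem.

First we put programs into a convenient form. A \emph{rule} is a triple of
integers $(s,q,c)$ with $s>q\ge1$. It \emph{allows} the step $j\to j'$ if
$qj'=sj+c$. Given finite sets of rules $\mathcal R_0,\mathcal R_1$, a
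\emph{run} is a sequence of positive integers $(j_i)_{i\ge i_0}$, tending to
infinity, in which each step $j_i\to j_{i+1}$ is allowed by a rule of
$\mathcal R_{i\bmod 2}$.

\begin{lem}\label{ruleLem}
From a \textsc{Fractran} program one can compute $\mathcal R_0,\mathcal R_1$
such that a run exists if and only if the program fails to halt on some
positive integer.
\end{lem}

\begin{proof}
Let $Q$ be the product of the denominators, let $p$ be a prime larger than $Q$
and all the numerators, and let $M=1+pQ$. The fraction applied to $j$ depends
only on the residue $r\in\{0,\dots,Q-1\}$ of $j$ modulo $Q$. Call it $f_r$ when
it exists. For each such $r$ put into $\mathcal R_0$ and $\mathcal R_1$,
respectively, the rules
$$
Qj'=p(j-r)+Qr,\qquad\qquad pj'=MQf_r(j-r)+pMf_rr .
$$
Their coefficients are integers and their slopes exceed $1$. Since $p$ is
coprime to $Q$ and to $MQf_r$, the steps between integers that they allow are
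exactly
$$
Qk+r\to pk+r,\qquad\qquad pk+r\to Mf_r(Qk+r)\qquad(k\in\Z).
$$
As $r<p$, a step of $\mathcal R_0$ followed by a step of $\mathcal R_1$ is
exactly the map $j\mapsto MF(j)$. As $M\equiv1\pmod Q$, the $i$th iterate of
this map is $M^iF^i(j)$, and it is defined exactly when $F^i(j)$ is. Finally,
$MF(j)\ge Mj/Q>2j$ and the intermediate term is at least $j$, so an infinite
sequence of steps tends to infinity.
\end{proof}

We now describe the lattice that results from eliminating time between the
frequencies $1$ and $\sqrt6$. Put
$$
u=5+2\sqrt6=9.898\ldots,\qquad \Delta=u-u^{-1}=4\sqrt6=9.797\ldots,
$$
so that $u+u^{-1}=10$. For $k\in\Z$ let $e_k=(u^k,-u^{-k})$, and let
$\Lambda=\Z e_0+\Z e_1\subseteq\R^2$. Since $e_{k+1}=10e_k-e_{k-1}$, any two
consecutive $e_k$ form a basis of $\Lambda$, and every $e_k$ has the form
$me_0+ne_1$ with $m+n$ odd.

\begin{lem}\label{valLem}
If $(v_1,v_2)\in\Lambda$ is nonzero, then $v_1v_2$ is a nonzero integer. The
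only value it takes in $[1,9]$ is $8$.
\end{lem}

\begin{proof}
For $me_0+ne_1$ the product is $24n^2-(m+5n)^2$. It vanishes only for $m=n=0$,
it is $0$, $4$ or $7$ modulo $8$, and it is $0$ or $2$ modulo $3$. The value
$8$ is taken at $e_1-e_0$.
\end{proof}

The next lemma says that a translate of $\Lambda$ can keep its products out
of this gap only by resembling $\Lambda$ itself.

\begin{lem}\label{gapLem}
Every translate $L$ of $\Lambda$ contains a sequence of points $(X,Y)$ with
$X\to+\infty$ along which either
$$
\text{\rm(i)}\ \ -0.48\le XY\le7.95\qquad\text{or}\qquad
\text{\rm(ii)}\ \ XY=8+O(1/X).
$$
\end{lem}

\begin{proof}
Let $\ell_k(X,Y)=u^{-k}X+u^kY$. Then $\ell_k(e_k)=0$ and
$\ell_k(e_{k\pm1})=\pm\Delta$, so $\ell_k(L)$ is a coset of $\Delta\Z$.

Suppose that $\ell_k(L)$ contains some $\tau\in[0.6,8.95]$. Write $x=u^{-k}X$
and $y=u^kY$. On the points of $L$ with $x+y=\tau$, the coordinate $x$ runs
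through a coset of $\Z$. If $\tau\le2$, choose $x\in[0.05,1.05)$; then
$-0.4725\le xy\le1$. If $\tau>2$, choose $y\in(0,1]$; then $x>1$ and
$0<xy\le\tau-1\le7.95$. In both cases $X\ge u^k/20$ and $XY=xy$. If this
happens for infinitely many $k>0$, we have (i).

Otherwise, for all $k\ge k_0$ the coset $\ell_k(L)$ has an element $\tau_k$ in
$(8.95-\Delta,0.6)$, which is contained in $(-0.85,0.6)$. Since
$\ell_{k+1}-10\ell_k+\ell_{k-1}=0$, the number
$\tau_{k+1}-10\tau_k+\tau_{k-1}$ is a multiple of $\Delta$. It lies in
$(-7.7,9.7)$, so it is zero. By adding multiples of $e_{k_0}$ and $e_{k_0+1}$
to any point of $L$, we find $P\in L$ with $\ell_k(P)=\tau_k$ for $k=k_0$ and
$k=k_0+1$, and hence for all $k\ge k_0$. The $\tau_k$ are bounded, so
$P=(\gamma,0)$ for some $\gamma$. The points
$$
P+e_{k+1}-e_k=\bigl(\gamma+(u-1)u^k,\ (1-u^{-1})u^{-k}\bigr)
$$
have product $8+O(u^{-k})$, which gives (ii).
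\end{proof}

We can now define the set $S$. Write $a=x_1$, $b=x_2$, $z=x_3+ix_4$ and
$w=x_5+i\sqrt6\,x_6$. The equation $x'=A_0x$ becomes
$$
a'=b,\qquad b'=0,\qquad z'=iz,\qquad w'=i\sqrt6\,w .
$$
Let $U$ be the open cone
$$
a>b>0,\qquad |z|>b,\qquad 0.496\,b<|w|<0.497\,b .
$$
On $U$ define
$$
T=\frac ab,\qquad \xi=\frac{|w|}{b}\,T,\qquad \eta=\frac{\Im(w)}{\Re(w)},
\qquad \tilde w=w\,(|z|-ib),\qquad
\tilde\eta=\frac{\Im(\tilde w)}{\Re(\tilde w)} .
$$
The \emph{colour} of a state is $0$ if $\Re(w)>0$ and $1$ if $\Re(w)<0$.

Given $\mathcal R_0$ and $\mathcal R_1$, let $\sigma\ge2$ be an integer larger
than all the slopes $s/q$. For each rule $(s,q,c)$ compute a rational $K$ with
\begin{equation}\label{Kdef}
0.9\le \frac{K}{\pi^{q-s}u^{-c}}\le1.1 .
\end{equation}
Call a state \emph{sampled} if $|\Im(z)|\le T^{-\sigma-1}\Re(z)$. The set $S$
consists of the states of $U$ that are not sampled, and of the sampled states
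that satisfy both of the following conditions.
\begin{itemize}
\item[(C1)] If $\Re(\tilde w)\ne0$ and $-\frac12\le\xi\tilde\eta\le9$, then
$|\xi\tilde\eta-8|<\xi^{-1/2}$.
\item[(C2)] If $\Re(w)\ne0$ and $-\frac12\le\xi\eta\le8+\xi^{-1+1/(2\sigma)}$,
then $\eta>0$ and $K/2<\xi^s\eta^q<2K$ for some rule
$(s,q,c)\in\mathcal R_\chi$, where $\chi$ is the colour of the state.
\end{itemize}
Condition (C2) carries the computation. The purpose of (C1) is to force
$|w|/b$ to equal the transcendental number $2\sqrt6/\pi^2=0.4963\ldots$

The set $S$ is a computable semialgebraic cone. It is open, since the
hypotheses define closed subsets of $U$ and the conclusions are open
conditions. We also define a closed set $S'$. For this we impose $b=1$, make
the inequalities in $U$ and in the two conclusions weak, and make those in the
sampling condition and in the two hypotheses strict. The proofs below have
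room in every one of these inequalities, and so apply to both $S$ and $S'$.

Consider a trajectory that is eventually in $U$. Then $b$, $|z|$ and $|w|$ are
constant, and $T=t+\text{const}$. Let $t_n=t_0+2\pi n$ be the times at which
$z$ is real and positive. Choose $\psi,\gamma\in\R$ with
$$
w(t_0)=|w|e^{i\pi\psi},\qquad \gamma+\psi=\frac{\Delta\,T(t_0)}{2\pi},
$$
and let $L=(\gamma,\psi)+\Lambda$. Give the point
$(X,Y)=(\gamma,\psi)+me_0+ne_1$ the colour $m+n\bmod 2$. Adding any $e_k$
changes the colour. Since $X+Y=\gamma+\psi+n\Delta$ and
$Y=\psi+2\sqrt6\,n-m-5n$, at time $t_n$ we have
$$
\xi=\frac{\lambda(X+Y)}{\pi},\qquad w=(-1)^{m+n}|w|\,e^{i\pi Y},
\qquad\text{where}\quad \lambda=\frac{\pi^2|w|}{2\sqrt6\,b}.
$$
The definition of $U$ gives $|\lambda-1|<0.002$.

For each $n$ exactly one $m$ gives $Y\in(-\frac12,\frac12]$. We say that this
point of $L$ is \emph{displayed} at $t_n$. Every late $t_n$ is a sampled time.
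Conversely, every late sampled time is within $T^{-\sigma-1}$ of some $t_n$,
and we say that it displays the same point. At such a time
\begin{equation}\label{dict1}
\xi=\frac{\lambda(X+Y)}{\pi}+O(X^{-\sigma-1}),\qquad
\eta=\tan\bigl(\pi Y+O(X^{-\sigma-1})\bigr),
\end{equation}
with no error terms at $t_n$ itself. Implied constants may depend on the
trajectory. Suppose that $X\to\infty$ and that one of $XY$ and $\xi\eta$ stays
bounded. Then $Y=O(1/X)$, the state has the colour of the displayed point, and
\begin{equation}\label{dict2}
\xi\eta=\lambda XY+O(X^{-2}).
\end{equation}

Finally, define $\beta\in(0,\frac14]$ by $\cot(\pi\beta)=|z|/b$. The argument
of $\tilde w$ is that of $w$ minus $\pi\beta$. So (\ref{dict1}) and
(\ref{dict2}) also hold for $\tilde\eta$, with the same $\lambda$ and with $L$
replaced by $\tilde L=L+(\beta,-\beta)$.

\begin{lem}\label{soundLem}
If some point is eventually trapped, then a run exists.
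\end{lem}

\begin{proof}
We use only the times $t_n$. Apply Lemma~\ref{gapLem} to $\tilde L$. In case
(i), equation (\ref{dict2}) gives $-0.49<\xi\tilde\eta<7.97$ at arbitrarily
late times, contradicting (C1). So case (ii) holds, and
$\xi\tilde\eta\to8\lambda$ along a sequence of times. By (C1), $\lambda=1$.

Now apply Lemma~\ref{gapLem} to $L$. There is a constant $c_0\ge0$ such that,
for every $X_*>0$, the set
$$
G=\{(X,Y)\in L\mid X\ge X_*,\ -0.48\le XY\le8+c_0/X\}
$$
is nonempty. Take $X_*$ large. By (\ref{dict2}), the hypothesis of (C2) holds
when a point of $G$ is displayed. By (\ref{Kdef}) and (\ref{dict1}), every
point of $G$ therefore satisfies
\begin{equation}\label{obey}
Y>0,\qquad 0.4\le u^cX^sY^q\le2.5
\end{equation}
for some rule of its colour. As $s>q$, it follows that $XY\to0$ as
$X\to\infty$ in $G$. Enlarging $X_*$, we may assume that $XY<0.005$ on $G$.

Starting from any point of $G$ we construct points $P_i=(X_i,Y_i)\in G$,
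numbered so that $P_i$ has colour $i\bmod2$. Given $P_i$, define the integer
$j_{i+1}$ and the next point by
$$
0.6\le u^{j_{i+1}}Y_i<0.6u,\qquad P_{i+1}=P_i+e_{j_{i+1}} .
$$
Then $X_iu^{-j_{i+1}}\le X_iY_i/0.6<0.01$. Hence $X_{i+1}>100X_i$, and
\begin{equation}\label{next}
X_{i+1}Y_{i+1}=\bigl(1+X_iu^{-j_{i+1}}\bigr)\bigl(u^{j_{i+1}}Y_i-1\bigr)
\in[-0.41,5].
\end{equation}
So $P_{i+1}\in G$, and the construction continues for ever.

Since $X_i\to\infty$, we have $X_iY_i\to0$. This gives $X_iu^{-j_{i+1}}\to0$
and, by (\ref{next}), $u^{j_{i+1}}Y_i\to1$. Therefore
\begin{equation}\label{asym}
X_i=u^{j_i}(1+o(1)),\qquad Y_i=u^{-j_{i+1}}(1+o(1)),
\end{equation}
and $j_i\to\infty$. For large $i$, (\ref{obey}) now shows that
$u^{c+sj_i-qj_{i+1}}\in[0.3,3]$ for some $(s,q,c)\in\mathcal R_{i\bmod2}$. The
exponent is an integer and $u>9$, so the exponent is zero. Thus a tail of
$(j_i)$ is a run.
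\end{proof}

\begin{lem}\label{compLem}
If a run exists, then some point is eventually trapped.
\end{lem}

\begin{proof}
All slopes lie strictly between $1$ and $\sigma$. After discarding initial
terms and shifting the index by an even number, we may therefore assume that
the run is $(j_i)_{i\ge1}$, with $j_i<j_{i+1}\le\sigma j_i$ and
$j_{i+1}-j_i\to\infty$. Let $\beta=\sum_{i\ge1}u^{-j_i}<\frac14$, and take the
initial state
$$
a=\frac{2\pi\beta}{\Delta},\qquad b=1,\qquad z=\cot(\pi\beta),\qquad
w=\frac{2\sqrt6}{\pi^2}\,e^{i\pi\beta}.
$$
The trajectory is eventually in $U$. With $t_0=0$ and $\psi=\beta$ we get
$\lambda=1$, $L=(0,\beta)+\Lambda$ and $\tilde L=(\beta,0)+\Lambda$. We check
the two conditions at all late sampled times.

Suppose that the hypothesis of (C1) holds. The displayed point of $\tilde L$
is $(\beta+v_1,v_2)$, with $v\in\Lambda$ nonzero and $v_2=O(1/X)$. By
(\ref{dict2}), $\xi\tilde\eta=v_1v_2+O(1/X)$. Lemma~\ref{valLem} forces
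$v_1v_2=8$, so the conclusion of (C1) holds.

For (C2), consider the points
$$
P_i=(X_i,Y_i)=(0,\beta)+\sum_{l\le i}e_{j_l}
=\Bigl(\sum_{l\le i}u^{j_l},\ \sum_{l>i}u^{-j_l}\Bigr)\in L .
$$
The point $P_i$ has colour $i\bmod2$. These points satisfy (\ref{asym}), and
$Y_i\ge X_i^{-\sigma}$. When $P_i$ is displayed, (\ref{dict1}) thus gives
$\xi=\pi^{-1}u^{j_i}(1+o(1))$ and $\eta=\pi u^{-j_{i+1}}(1+o(1))$. For the rule
that allows $j_i\to j_{i+1}$ we obtain
$\xi^s\eta^q=\pi^{q-s}u^{-c}(1+o(1))$. By (\ref{Kdef}) the conclusion of (C2)
holds.

It remains to show that no other point $(X,Y)\in L$ with $X$ large meets the
hypothesis of (C2). Choose $i$ with $X_i\le X<X_{i+1}$, put $k=j_{i+1}$, and
write $(X,Y)=P_i+v$ with $v\in\Lambda$ nonzero. By Lemma~\ref{valLem} we have
$0<v_1<u^k$ and $v_2\ne0$.

If $v_2>0$, then $v_1v_2\ge8$. Also $X<X_{i+1}<2u^k\le2X_i^\sigma$. Hence
$$
XY\ge Xv_2\ge\frac{8X}{v_1}\ge8+\frac{8X_i}{X}\ge8+4X^{-1+1/\sigma}.
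$$

If $v_2<0$, then $|v_2|\ge1/v_1>u^{-k}$. So both coordinates of
$e_k-v=(u^k-v_1,\ |v_2|-u^{-k})$ are positive, and their product is at least
$8$. This gives $|v_2|\ge9u^{-k}$. As $Y_i<2u^{-k}$, we get
$Y\le-\frac79|v_2|$, and so
$$
XY\le-\tfrac79\,v_1|v_2|\le-\tfrac79 .
$$

In both cases (\ref{dict2}) shows that the hypothesis of (C2) fails for large
$X$.
\end{proof}

\begin{thm}\label{undecThm}
For the matrix $A_0$, \CEP{} is $\Pi^0_2$-hard for open cones and
$\Pi^0_2$-complete for closed sets.
\end{thm}

\begin{proof}
By Lemmata~\ref{ruleLem}, \ref{soundLem} and~\ref{compLem}, a
\textsc{Fractran} program halts on every positive integer if and only if every
trajectory leaves $S$, and likewise for $S'$. Hardness follows from
Theorem~\ref{fracThm}.

For the upper bound, let the set be closed and the matrix $A$ be arbitrary.
Every point that is not trapped lies in a rational open ball whose closure is
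mapped by $e^{tA}$, for some rational $t\ge0$, into a rational open ball
disjoint from the set. The balls with this property can be enumerated. By
compactness, no point is trapped if and only if for every integer $R$ finitely
many of them cover $\{x\mid\|x\|\le R\}$. This is a $\Pi^0_2$ statement.
\end{proof}

Theorem~\ref{undecThm} and Corollary~\ref{fiveCor} together prove
Theorem~\ref{mainThm}. Two further consequences show that cases (iii) and (iv)
of Theorem~\ref{decThm} cannot be relaxed much.

\begin{cor}
\CEP{} is undecidable for finite unions of polyhedra. It is also undecidable
for bounded open subsets of $\R^6$ and the asymptotically stable matrix
$A_0-I$.
\end{cor}

\begin{proof}
The first claim follows from Theorems~\ref{linThm} and~\ref{undecThm}. For the
second we shift the spectrum, as in \cite{BDJB}. The trajectory
$e^{t(A_0-I)}x=e^{-t}e^{tA_0}x$ tends to zero, and $S$ is a cone. So it is
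eventually in the intersection of $S$ with the open unit ball if and only if
$e^{tA_0}x$ is eventually in $S$.
\end{proof}

\section{Conclusion}

The escape problem for linear differential equations is decidable up to
dimension five and undecidable from dimension six. Undecidability needs both a
nontrivial Jordan block and two independent frequencies, and one clock with
two oscillators is enough. The computation is stored in the initial phase,
which is a real number chosen freely. Our reduction therefore says nothing
about the decidability of reachability from a given algebraic point.

It also leaves the conjecture of Xia and Zhang open. We relied on a rotation
number that is a quadratic irrational. By the Gelfond--Schneider theorem, no
eigenvalue of a rational matrix rotates by such a fraction of a turn in one
discrete step, and we know no substitute for Lemma~\ref{valLem} in that
setting.

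\begin{open}
Is the escape problem for semialgebraic sets undecidable in discrete time?
\end{open}

For finite unions of polyhedra, the dimension produced by
Theorem~\ref{linThm} grows with the program.

\begin{open}
Is \CEP{} for finite unions of polyhedra undecidable in some fixed dimension?
\end{open}

\end{document}
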